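\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}{Problem}

\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TK}{\mathrm{TK}}
\newcommand{\TKl}[1]{\mathrm{TK}^{(\le #1)}}

\title{A Sharp Degree Bound for Positively Curved Graphs\\ without Topological Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally finite graph with nonnegative Lin--Lu--Yau curvature
and minimum degree at least $t-1$. We prove that $\Delta(G)=O(t^3)$ if $G$
contains no subdivision of $K_t$, and that this order is best possible, even
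for positively curved bipartite graphs. The previous bound, due to Lu, was
$O(t^7)$. For the cubic bound it suffices to forbid subdivisions whose paths
have length at most four, and four cannot be replaced by three. If only
subdivisions with paths of length at most two are forbidden, we prove
$\Delta(G)=O(t^{19/4})$. This replaces a bound of $\exp(O(t\log t))$ and
answers Lu's question whether a polynomial bound exists. The same estimate
holds for graphs of minimum degree at least $t$ with no 1-subdivision of
$K_t$. In both of these cases the exponent cannot be less than four.
\end{abstract}

\section{Introduction}

By the Bonnet--Myers theorem, a positive lower bound on Ricci curvature
makes a complete manifold compact. For graphs, the corresponding statement
needs control of the degrees. Call a graph \emph{positively curved}, or
\emph{nonnegatively curved}, if the Lin--Lu--Yau curvature \cite{LLY} of each
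edge is positive, or nonnegative, respectively. A connected positively
curved graph is finite exactly when its degrees are bounded.

Lu and Wang \cite{LuWang} obtained the degree bound $17$ for positively
curved planar graphs of minimum degree at least three. Under suitable
minimum-degree conditions, degree bounds were then found by Bai, Liu, and
Song \cite{BLS} for $K_{2,t}$-minor-free graphs, by Song \cite{Song} for
$K_t$-minor-free graphs, and by Esperet and Semaan \cite{ES} for
$K_{s,t}$-minor-free graphs. Bai, Liu, and Peng \cite{BLP} determined how far
the curvature hypothesis can be relaxed on a fixed surface.

This paper concerns excluded subdivisions. Let $\TK_t$ be the family of
subdivisions of $K_t$. Let $\TKl{\ell}_t$ consist of those in which each edge
of $K_t$ becomes a path of length at most $\ell$, and let $K_t^{(2)}$ be the
one in which all these paths have length two. A graph is \emph{free} of a
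family if it has no member of the family as a subgraph. Thus
\[
 \TK_t\text{-free}\ \Rightarrow\ \TKl4_t\text{-free}\ \Rightarrow\
 \TKl3_t\text{-free}\ \Rightarrow\ \TKl2_t\text{-free}\ \Rightarrow\
 K_t^{(2)}\text{-free}.
\]

Let $g(t)$ be the supremum of $\Delta(G)$ over positively curved
$\TK_t$-free graphs with $\delta(G)\ge t-1$. Song \cite[Problem~4.1]{Song}
asked whether $g(t)$ is finite, and Lu \cite{Lu} proved $g(t)=O(t^7)$. Lu also
proved $\Delta(G)\le\exp(O(t\log t))$ for positively curved graphs that are
$\TKl2_t$-free with $\delta(G)\ge t-1$, or $K_t^{(2)}$-free with
$\delta(G)\ge t$. The main question left in that paper is the following.

\begin{problem}[\cite{Lu}]\label{prob:Lu}
Do these two weaker exclusions force a maximum degree polynomial in $t$?
\end{problem}

We determine the order of $g(t)$ and give an affirmative answer to
Problem~\ref{prob:Lu}. Nonnegative curvature suffices for all our degree
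bounds.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $t\ge5$,
and let $G$ be a locally finite nonnegatively curved graph with
$\delta(G)\ge t-1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is $\TKl4_t$-free, and in particular if $G$ is $\TK_t$-free, then
\[
 \Delta(G)\le Ct^3.
\]
\item If $G$ is $\TKl2_t$-free, then
\[
 \Delta(G)\le Ct^{19/4}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:once}
There is an absolute constant $C$ such that, for $t\ge5$, every locally
finite nonnegatively curved $K_t^{(2)}$-free graph $G$ with $\delta(G)\ge t$
satisfies $\Delta(G)\le Ct^{19/4}$.
\end{theorem}

Neither minimum-degree condition can be lowered, as is shown by joins of a
clique with a large independent set \cite{Song,Lu}. Our next result gives
lower bounds on the exponents.

\begin{theorem}\label{thm:lower}
Let $t\ge405$ and $k=\lfloor t/27\rfloor$. There are finite, connected,
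bipartite, positively curved graphs $G_1$ and $G_2$ of minimum degree at
least $t$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G_1$ is $\TK_t$-free and $\Delta(G_1)\ge k^3$;
\item $G_2$ is $\TKl3_t$-free and $\Delta(G_2)=k^4$.
\end{enumerate}
\end{theorem}

Hence
\[
 g(t)=\Theta(t^3),
\]
and the path length four in Theorem~\ref{thm:main}(a) is also optimal. For
the exclusions in Problem~\ref{prob:Lu} the best exponent lies between $4$
and $19/4$; we do not determine it.

Together with the volume estimate of Bai, Cheng, and Hua \cite{BCH}, the
degree bounds give the following order bounds.

\begin{corollary}\label{cor:order}
Let $G$ be connected and positively curved. Under the hypotheses of
Theorem~\ref{thm:main}\textup{(a)} we have $|V(G)|\le\exp(O(t^3\log t))$.
Under those of Theorem~\ref{thm:main}\textup{(b)} or Theorem~\ref{thm:once}
we have $|V(G)|\le\exp(O(t^{19/4}\log t))$.
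\end{corollary}

In contrast with the minor-free case, no polynomial order bound holds for
$\TK_t$-free graphs: Proposition~\ref{prop:order} gives examples with
$2^{t/2}$ vertices.

To bound $d(x)$, the arguments of \cite{Song,Lu} use the curvature of the
edges $xy$ at $x$. We also use the next edges $yz$. If many neighbors $z$ of
$y$ have degree much larger than $t\,d(y)$, then the curvature of these edges
produces a short subdivision with branch vertices in $N[y]$. This gives the
inequality $d(x)<8t\,d(y)^2$ on every edge. It also limits the overlap among
the neighborhoods of the vertices of $N(x)$, which is what the cubic bound
requires.

Section~2 collects the tools, and Section~3 proves the comparison of degrees
just described. Section~4 contains the cubic bound and the graph $G_1$.
Section~5 proves Theorem~\ref{thm:main}(b). Section~6 deduces
Theorem~\ref{thm:once} and constructs $G_2$. Section~7 treats the order of
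the graph and lists the remaining questions.

\section{Preliminaries}

Graphs are simple and locally finite. We write $N[v]=N(v)\cup\{v\}$ and
$N(S)=\bigcup_{v\in S}N(v)$, and we put
\[
 d_A(v)=|N(v)\cap A|,\qquad \codeg_A(u,v)=|N(u)\cap N(v)\cap A|,
\]
omitting the subscript when $A=V(G)$. Let
$\mathcal Lf(v)=d(v)^{-1}\sum_{w\in N(v)}(f(w)-f(v))$. By a theorem of
M\"unch and Wojciechowski \cite{MW}, the Lin--Lu--Yau curvature of an edge
$uv$ is
\begin{equation}\label{eq:MW}
 \kappa(u,v)=\inf_f\bigl(\mathcal Lf(u)-\mathcal Lf(v)\bigr),
\end{equation}
where $f$ ranges over the $1$-Lipschitz functions on $V(G)$ with
$f(v)-f(u)=1$. The reader may take \eqref{eq:MW} as the definition.

For an edge $uv$ and $S\subseteq N(v)\setminus\{u\}$, put
\[
 \Gamma_{uv}(S)=\bigl(N(S)\cap N(u)\bigr)\setminus N[v].
\]
Curvature enters our degree bounds only through the following inequality of
Lu and Wang \cite{LuWang}. We repeat its proof to cover curvature zero.

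\begin{lemma}[Lu--Wang]\label{lem:LW}
If $\kappa(u,v)\ge0$ and $S\subseteq N(v)\setminus\{u\}$, then
\[
 |\Gamma_{uv}(S)|\ge\frac{d(u)}{d(v)}|S|-2\codeg(u,v)-2.
\]
\end{lemma}

\begin{proof}
Put $c=\codeg(u,v)$ and $R=N(u)\setminus(N[v]\cup N(S))$, so that
$|R|=d(u)-c-1-|\Gamma_{uv}(S)|$. Let $f$ be $1$ on $S\cup\{v\}$, $-1$ on $R$,
and $0$ elsewhere. This function is allowed in \eqref{eq:MW}, so
\[
 0\le\mathcal Lf(u)-\mathcal Lf(v)
 \le\frac{1+c-|R|}{d(u)}+1-\frac{|S|}{d(v)}
 =\frac{|\Gamma_{uv}(S)|+2c+2}{d(u)}-\frac{|S|}{d(v)}.\qedhere
\]
\end{proof}

For the examples we need a standard coupling argument.

\begin{lemma}[Positivity criteria]\label{lem:positive}
An edge $uv$ has positive curvature if one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every nonempty $S\subseteq N(v)\setminus\{u\}$ satisfies
$|N(S)\cap N(u)|/d(u)>|S|/d(v)$.
\item There is a bijection $\beta:N(u)\to N(v)$ with $\beta(v)=u$ and
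$a\beta(a)\in E(G)$ for all $a\in N(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a coupling $\pi$ of the uniform measures on $N(u)$ and
$N(v)$ that is supported on adjacent pairs and has $\pi(v,u)>0$. Indeed,
every $f$ in \eqref{eq:MW} then satisfies
\[
 \mathcal Lf(u)-\mathcal Lf(v)=\sum_{a,b}\pi(a,b)\bigl(1+f(a)-f(b)\bigr)
 \ge2\pi(v,u).
\]
In case (ii), $\beta$ gives such a coupling. In case (i), remove a small
mass $\eps>0$ at $v$ from the first measure and at $u$ from the second. The
weighted Hall condition holds for subsets of $N(v)$ avoiding $u$, by the
strict inequality. It holds for subsets containing $u$, since $u$ is adjacent
to all of $N(u)$. So the remaining measures can be coupled along edges.
Now add mass $\eps$ at $(v,u)$.
\end{proof}

By Hall's theorem, a finite family of finite nonempty sets $S_i$ has distinct
representatives under either of the following conditions:
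\begin{enumerate}[label=(H\arabic*)]
\item $\sum_i1/|S_i|\le1$;
\item for some $r>0$, each set has at least $r$ elements and each element
lies in at most $r$ of the sets.
\end{enumerate}
Under (H1), any $j$ of the sets include one of size at least $j$. Under (H2),
Hall's condition follows by double counting.

The next lemma weights pairs by their reciprocal codegree, a method of Alon,
Krivelevich, and Sudakov \cite{AKS}; see also \cite[Section~8]{FS}.

\begin{lemma}[Density estimates]\label{lem:density}
Let $G$ be $K_t^{(2)}$-free.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P$ and $Q$ are disjoint finite vertex sets, then
\[
 \sum_{w\in Q:\ d_P(w)\ge t}d_P(w)^2\le t^2|P|^2.
\]
\item If $A$ is a set of $D\ge1$ vertices and
$U=\{z\in V(G):d_A(z)\ge8t\sqrt D\}$, then
\[
 \sum_{y\in A}d_A(y)\le8tD^{3/2},\qquad \sum_{y\in A}d_U(y)\le8tD.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
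(i) Give weight $1/\codeg_Q(z,z')$ to each pair $\{z,z'\}\subseteq P$ with a
common neighbor in $Q$. Let $w\in Q$ have $s\ge t$ neighbors in $P$. The pairs
among any $t$ of these neighbors have total weight greater than one, since
otherwise (H1) gives a $K_t^{(2)}$. By averaging, the pairs in $N(w)\cap P$
have total weight at least $\binom s2/\binom t2\ge s^2/t^2$. When this is
summed over $w$, each pair in $P$ contributes at most one.

(ii) For a finite set $B$, write $e(B,A)=\sum_{y\in A}d_B(y)$. A random
two-coloring of $A\cup B$ yields disjoint sets $P\subseteq B$ and
$Q\subseteq A$ with $e(P,Q)\ge e(B,A)/4$. By (i) and the Cauchy--Schwarz
inequality, $e(P,Q)\le t|Q|+t|P|\sqrt{|Q|}$. Therefore
\[
 e(B,A)\le4tD+4t|B|\sqrt D.
\]
Taking $B=A$ gives the first estimate. The set $U\subseteq N(A)$ is finite,
and $4t|U|\sqrt D\le e(U,A)/2$. So $B=U$ gives the second.
\end{proof}

We also use Chernoff's inequality in the following form. If $Z$ is a sum of
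independent random variables with values in $[0,b]$ and
$\mathbb EZ\le\nu$, then
\begin{equation}\label{eq:chernoff}
 \Pr(Z\ge\lambda)\le(\mathrm e\nu/\lambda)^{\lambda/b}\qquad(\lambda>0).
\end{equation}

\section{A common degree comparison}

Fix $t\ge5$. Call a nonnegatively curved graph $G$ \emph{admissible} if it is
$\TKl2_t$-free with $\delta(G)\ge t-1$, or $K_t^{(2)}$-free with
$\delta(G)\ge t$. Put $\tau=t-1$ if the first condition holds, and $\tau=t$
otherwise. Every admissible graph is $K_t^{(2)}$-free and has
$\delta(G)\ge\tau$.

\begin{lemma}[Disjoint sets of common neighbors]\label{lem:reservoir}
Let $yz$ be an edge of nonnegative curvature, let $m$ be a positive integer,
and suppose that $d(z)\ge Md(y)$ with $M>m$. There are a set
$X_z\subseteq N(y)\setminus\{z\}$ with
\[
 |X_z|\le\frac{2\codeg(y,z)+2}{M-m}
\]
and pairwise disjoint $m$-element sets
\[
 F(z,z')\subseteq\bigl(N(z)\cap N(z')\bigr)\setminus N[y],
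 \qquad z'\in N(y)\setminus(X_z\cup\{z\}).
\]
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{zy}$. Let $X_z$ be a maximal subset of
$N(y)\setminus\{z\}$ with $|\Gamma(X_z)|\le m|X_z|$; it may be empty.
Lemma~\ref{lem:LW} gives $m|X_z|\ge M|X_z|-2\codeg(y,z)-2$, which is the
stated bound. By maximality, each nonempty
$S\subseteq N(y)\setminus(X_z\cup\{z\})$ satisfies
\[
 |\Gamma(S)|\ge|\Gamma(S\cup X_z)|-|\Gamma(X_z)|>m|S|.
\]
Apply Hall's theorem with $m$ copies of each $z'$.
\end{proof}

\begin{lemma}[Few neighbors have much larger degree]\label{lem:few}
Let $G$ be admissible, let $y$ have degree $d$, and let $K\ge7$. Then fewer
than $\max\{\tau,6d/(K-1)\}$ neighbors of $y$ have degree at least $Ktd$.
\end{lemma}

\begin{proof}
Let $L$ be the set of these neighbors, and suppose that
$|L|\ge\max\{\tau,6d/(K-1)\}$. Apply Lemma~\ref{lem:reservoir} to each
$z\in L$, with $m=t$ and $M=Kt$. As $\codeg(y,z)\le d-1$, we have
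\[
 |X_z|\le b:=\frac{2d}{(K-1)t}.
\]
Form a graph on $L$ by joining $z$ and $z'$ when $z'\in X_z$ or
$z\in X_{z'}$. If $b<1$, it has no edges. If $b\ge1$, its average degree is
at most $2b$, so Tur\'an's theorem gives an independent set of size at least
$|L|/(3b)\ge t$. In both cases there is an independent set $T$ of size $\tau$.

For each pair in $T$, fix an order $(z,z')$ and consider $F(z,z')$. These
sets have $t$ elements. A vertex belongs to at most $\tau\le t$ of them,
because sets with the same first coordinate are disjoint. By (H2), the pairs
in $T$ have distinct common neighbors outside $N[y]$. If $\tau=t$, this is a
$K_t^{(2)}$. If $\tau=t-1$, adding the branch vertex $y$ gives a member of
$\TKl2_t$. Both contradict admissibility.
\end{proof}

\begin{lemma}[Degrees of adjacent vertices]\label{lem:jump}
Every edge $xy$ of an admissible graph satisfies $d(x)<8t\,d(y)^2$.
\end{lemma}

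\begin{proof}
Put $d=d(y)$. Since $d\ge\tau$, Lemma~\ref{lem:few} with $K=7$ gives
$z\in N(y)$ with $d(z)<7td$. If $z=x$, we are done. Otherwise
Lemma~\ref{lem:LW} gives
$d(z)\ge|\Gamma_{xy}(\{z\})|\ge d(x)/d-2d$, and so $d(x)<(7t+2)d^2$.
\end{proof}

\section{Ordinary topological exclusion}

We choose $2t$ neighbors of a high-degree vertex whose neighborhoods overlap
little in a weighted sense, and then link at least $t$ of them greedily.
Esperet and Semaan \cite{ES} used almost disjoint neighborhoods in a similar
way to build complete bipartite minors.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The graph $G$ is admissible. Suppose that $x$ has degree $D\ge Ct^3$, where
$C=10^{10}$, and put $A=N(x)$. By Lemma~\ref{lem:jump}, each $y\in A$ has
$d(y)\ge t\sqrt{C/8}\ge10t$. Let
\[
 L_y=\{z\in N(y):d(z)<61t\,d(y)\}.
\]
Lemma~\ref{lem:few} with $K=61$ gives $|L_y|\ge0.9\,d(y)$. Let $A'$ consist of
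the $y\in A$ with $2d_A(y)+2\le D/10$. Every other $y\in A$ has
$d_A(y)\ge D/40$, so Lemma~\ref{lem:density}(ii) gives
$|A\setminus A'|\le320t\sqrt D\le D/2$.

\emph{Choosing the candidates.} For $y,y'\in A'$, put
\[
 \omega(y,y')=\frac{|L_y\cap L_{y'}|}{d(y)d(y')}.
\]
For fixed $y$, we have
\[
 \sum_{y'\in A':\ d(y')\ge d(y)}\omega(y,y')
 \le\frac1{d(y)^2}\sum_{z\in L_y}d(z)\le61t.
\]
By symmetry, the sum of $\omega$ over all ordered pairs is at most
$122t|A'|$. Let $T$ be a uniformly random $2t$-subset of $A'$, and define
\[
 \mu(z)=\sum_{y\in T:\ z\in L_y}\frac1{d(y)},\qquad
 \mu(W)=\sum_{z\in W}\mu(z).
\]
Then $\sum_z\mu(z)^2=\sum_{y,y'\in T}\omega(y,y')$. Since
$\omega(y,y)\le1/d(y)$,
\[
 \mathbb E\sum_z\mu(z)^2
 \le2\sqrt{8/C}+\Bigl(\frac{2t}{|A'|}\Bigr)^2\,122t|A'|
 \le2\sqrt{8/C}+\frac{976}C<10^{-4}.
\]
Fix $T$ with $\sum_z\mu(z)^2\le10^{-4}$. The set
$W_0=\{z:\mu(z)>1/(100t)\}$ then satisfies $\mu(W_0)\le t/100$ and
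$|W_0|\le t^2$.

\emph{Linking the candidates.} We maintain a set $W$ of unavailable vertices,
initially $W_0\cup T\cup\{x\}$. The pairs in $T$ are processed one at a time,
and each adds at most three vertices to $W$. Thus
$|W\setminus W_0|\le2t+1+3\binom{2t}2\le6t^2$ throughout, and
\begin{equation}\label{eq:W}
 |W|\le7t^2,\qquad \mu(W)\le\frac t{100}+\frac{6t^2}{100t}<\frac t{10}.
\end{equation}
Call $y\in T$ \emph{active} as long as $|L_y\cap W|\le d(y)/10$. For an active
$y$, the set $L_y\setminus W$ avoids $x$ and has at least $0.8\,d(y)$
elements. Lemma~\ref{lem:LW} and the definition of $A'$ give
\[
 |\Gamma_{xy}(L_y\setminus W)|\ge0.7D.
\]

When the pair $\{y,y'\}$ is processed, we do nothing unless both vertices are
active. If they are, the two corresponding subsets of $A$ share at least
$0.4D>|W|$ vertices. Choose one, $w$, outside $W$. It has neighbors
$z\in L_y\setminus W$ and $z'\in L_{y'}\setminus W$. Join $y$ to $y'$ by the
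path $yzwz'y'$ if $z\ne z'$, and by $yzy'$ if $z=z'$. Add the interior of the
path to $W$.

At the end, $\sum_{y\in T}|L_y\cap W|/d(y)=\mu(W)<t/10$ by \eqref{eq:W}, so at
least $t$ vertices of $T$ are still active. They were active at every step,
so every two of them have been joined. The paths have disjoint interiors,
which avoid $T$. This gives a member of $\TKl4_t$, a contradiction.
\end{proof}

We now show that the exponent three is needed. Here and in Section~6, we use
that $t\ge405$ and $k=\lfloor t/27\rfloor$ imply
\begin{equation}\label{eq:k}
 k\ge15,\qquad 27k\le t\le27k+26\le2k^2-k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $A$ be the union of disjoint classes $A_0,\dots,A_k$, each of size $k^2$.
For each $i<j$, add twelve vertices with neighborhood $A_i\cup A_j$, and let
$B$ be the set of all these vertices. Finally add a set $X$ of $t-12k$
vertices with neighborhood $A$. The resulting graph $G_1$ is connected and
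bipartite, with sides $A$ and $B\cup X$. The degrees in $A$, $B$, and $X$ are
$t$, $2k^2$, and $(k+1)k^2$. Hence $\delta(G_1)=t$ and $\Delta(G_1)\ge k^3$.

We verify Lemma~\ref{lem:positive}(i) for an edge $uv$ with $v\in A_i$. Let
$\varnothing\ne S\subseteq N(v)\setminus\{u\}$. If $S$ meets $X$, then
$N(S)\supseteq N(u)$, while $|S|<d(v)$. So assume $S\subseteq B$. If $u\in B$,
then $N(S)$ contains $A_i$, which is half of $N(u)$, while $|S|\le12k<t/2$.
If $u\in X$, then $N(S)$ contains $A_i$ and at least $|S|/12$ other classes.
Its proportion in $N(u)=A$ therefore exceeds $|S|/(12(k+1))\ge|S|/t$. Thus
$G_1$ is positively curved.

Suppose that $G_1$ contains a subdivision of $K_t$. Choose $12k$ branch
vertices outside $X$. At least $2\binom{6k}2=36k^2-6k$ of the paths between
them have both ends in $A$ or both ends in $B$. At most
\[
 |X|+|B|=t+6k^2-6k
\]
of these paths have an interior vertex in $B\cup X$. Each of the others has
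length two, with ends in $B$ and midpoint in $A$. Let $b_i$ be the number of
chosen branch vertices that are adjacent to $A_i$. Then $\sum_ib_i\le24k$,
and at most $\min\{k^2,b_i^2\}\le kb_i$ of these paths of length two have
their midpoint in $A_i$. Consequently
\[
 36k^2-6k\le(t+6k^2-6k)+24k^2.
\]
This says $t\ge6k^2$, contrary to \eqref{eq:k}.
\end{proof}

\section{Locally topological exclusion}

The proof of Theorem~\ref{thm:main}(b) has two parts. If all neighbors of $x$
have degree at least a large multiple of $t^2$, we find a $K_t^{(2)}$ with
branch vertices in $N(x)$. If some neighbor $y$ has smaller degree, we find
one with branch vertices in $N(y)$.

The first part refines the random coloring argument of Lu \cite{Lu}, and its
exceptional set $U$ goes back to Song \cite{Song}. The new point is that each
pair is offered several common neighbors.

\begin{lemma}\label{lem:large}
There is an absolute constant $C_1\ge1$ such that, in an admissible graph,
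every vertex of degree at least $C_1t^{14/3}$ has a neighbor of degree less
than $C_1t^2$.
\end{lemma}

\begin{proof}
Put $\eps=1/180$, and let $C_1$ be large. Suppose that $x$ has degree
$D\ge C_1t^{14/3}$ and that $d(y)\ge C_1t^2$ for all $y\in A=N(x)$. Put
\[
 p=\frac{8t}{\sqrt D},\qquad U=\{z:d_A(z)\ge pD\},\qquad R_y=N(y)\setminus U.
\]
For large $C_1$, we have $p\le1/t$ and $3888p^3\le\eps/t^4$. In particular,
$x\in U$.

\emph{Assigning common neighbors.} Fix $y\in A$, and put
$b=\lceil D/d(y)\rceil\le\eps D/t^2$. Take $b$ copies of each vertex of $R_y$,
and match them along edges of $G$ to $A\setminus N[y]$. By the deficiency form
of Hall's theorem and Lemma~\ref{lem:LW}, there is a matching of size
\[
 \min_{S\subseteq R_y}\bigl(b|R_y\setminus S|+|\Gamma_{xy}(S)|\bigr)
 \ge D-\frac{D\,d_U(y)}{d(y)}-2d_A(y)-2.
\]
For a matched vertex $w\in A\setminus N[y]$, let $\phi_y(w)\in R_y$ be its
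partner. Thus $\phi_y(w)$ is a common neighbor of $y$ and $w$ outside $U$, and
$\phi_y$ takes each value at most $\eps D/t^2$ times. By
Lemma~\ref{lem:density}(ii), the proportion of $(y,w)\in A^2$ for which
$\phi_y(w)$ is undefined is at most
\[
 \frac8{C_1t}+\frac{16t}{\sqrt D}+\frac2D\le\frac\eps t.
\]

For each unordered pair $yw$ in $A$, define a set $O(yw)$ as follows. If $y$
and $w$ have at most six common neighbors outside $U$, take all of them.
Otherwise take six of them, including $\phi_y(w)$ and $\phi_w(y)$ whenever
these are defined. Put $O(yy)=\varnothing$.

\emph{Choosing the branch vertices.} Pick $y_1,\dots,y_{2t}$ independently and
uniformly from $A$. Consider the following bad events, in each of which the
indices are distinct.
\begin{enumerate}[label=(B\arabic*)]
\item $\phi_{y_i}(y_j)$ is undefined. The probability is at most $\eps/t$.
\item $\phi_{y_i}(y_k)\in O(y_iy_j)$. The probability is at most $6\eps/t^2$.
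\item $\phi_{y_k}(y_l)\in O(y_iy_j)$. A given element of $O(y_iy_j)$ is
adjacent to $y_k$ with probability at most $p$. So the probability is at most
$6p\eps/t^2\le6\eps/t^3$.
\item For each $r\in\{3,4,5\}$, the vertex $y_{i_r}$ has a neighbor in
$\bigcup_{a<a'<r}O(y_{i_a}y_{i_{a'}})$. The probability is at most
$6p\cdot18p\cdot36p\le\eps/t^4$.
\end{enumerate}
The expected number of bad events is at most $(4+48+96+32)\eps t=t$. Fix an
outcome with at most $t$ of them, and delete one index from each. We can then
keep $t$ indices among which no bad event occurs. Since (B1) does not occur,
the corresponding vertices are distinct and form an independent set $T$. In
particular, $O(e)\cap T=\varnothing$ for every pair $e$ in $T$. It remains to
show that these sets $O(e)$ have distinct representatives, for then $G$
contains $K_t^{(2)}$.

\emph{Hall's condition.} Suppose that $\mathcal E$ is a minimal family of
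pairs in $T$ with $|\bigcup_{e\in\mathcal E}O(e)|<|\mathcal E|$. By
minimality, $\mathcal E$ can be ordered so that each $O(e)$ after the first
meets an earlier set $O(e')$. Both ends of $e$ then have a neighbor in
$O(e')$. If $\mathcal E$ covered five vertices, the first five to appear would
give (B4). So $\mathcal E$ is a graph on at most four vertices. Hence
$|O(e)|<|\mathcal E|\le6$ for $e\in\mathcal E$, and $O(e)$ contains every
common neighbor of the ends of $e$ outside $U$.

Orient $\mathcal E$ so that any two in-neighbors of a vertex are adjacent in
$\mathcal E$. This is possible because a graph on at most four vertices is a
$4$-cycle or is chordal. In the first case orient it cyclically. In the
second, take a perfect elimination ordering and direct each edge toward its
earlier end.

Assign $\phi_y(w)\in O(yw)$ to the arc $y\to w$. Suppose that distinct arcs
$y\to w$ and $y'\to w'$ receive the same vertex $z$. They share a vertex,
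because (B3) does not occur. We have $y'\notin\{y,w\}$ and $y\notin\{y',w'\}$,
because (B2) does not occur. Thus $w=w'$, and so $yy'\in\mathcal E$. Now $z$ is
a common neighbor of $y$ and $y'$ outside $U$, whence
$\phi_y(w)=z\in O(yy')$. This is again (B2). The assigned vertices are
therefore distinct, contrary to the choice of $\mathcal E$.
\end{proof}

Lemmas~\ref{lem:jump} and~\ref{lem:large} already give $\Delta(G)=O(t^5)$ for
admissible graphs, which settles Problem~\ref{prob:Lu}. To lower the exponent,
we sharpen Lemma~\ref{lem:jump} in the relevant range.

\begin{lemma}\label{lem:small}
There is an absolute constant $C_2$ such that every edge $xy$ of an admissible
graph with $d(y)<C_1t^2$ satisfies $d(x)<C_2t^{19/4}$.
\end{lemma}

\begin{proof}
Let $C_2$ be large in terms of $C_1$, and suppose that
$D=d(x)\ge C_2t^{19/4}$. Put
\[
 Y=N(y),\qquad d=|Y|,\qquad m=\lfloor D/(4d^2)\rfloor.
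\]
Lemma~\ref{lem:jump} gives $D<8td^2<8C_1^2t^5$. Hence
$t^{1/4}>C_2/(8C_1^2)$, so $t$ is as large as we wish. Below, $o(1)$ denotes a
quantity tending to zero as $t\to\infty$. We have $D\le t^6$, $d\le t^3$,
$dm\ge1000t$, and
\begin{equation}\label{eq:m}
 t^{3/4}\le m<2t,\qquad
 dm^2\ge\frac{D^2}{64d^3}\ge\frac{C_2^2}{64C_1^3}\,t^{7/2}.
\end{equation}

By Lemma~\ref{lem:LW}, each $z\in Y\setminus\{x\}$ has
$d(z)\ge D/d-2d\ge2md$. Also $d(x)\ge2md$. Apply Lemma~\ref{lem:reservoir}
with $M=2m$ to every $z\in Y$. Call a pair $\{z,z'\}\subseteq Y$
\emph{deficient} if $z'\in X_z$ or $z\in X_{z'}$. With
$s=\sum_{z\in Y}d_Y(z)$, there are at most $2(s+d)/m$ deficient pairs.

\emph{Step 1: controlling the deficient pairs.} We choose $P\subseteq Y$ in
one of two ways, and write $n=|P|$.

In the \emph{sparse case} $s\le d^2m/(1000t)$, let $P=Y$. As
$d\le d^2m/(1000t)$, there are at most $n^2/(250t)$ deficient pairs.

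In the \emph{dense case} $s>d^2m/(1000t)\ge d$, there are at most $4s/m$
deficient pairs. Partition $Y$ into $Y_1$ and $Y_2$ with at least $s/4$ edges
between the parts. Give weight $1/\codeg_{Y_2}(z,z')$ to each deficient pair
$\{z,z'\}\subseteq Y_1$ with a common neighbor in $Y_2$. For $u\in Y_2$, let
$\sigma(u)$ be the total weight of the deficient pairs in $N(u)\cap Y_1$. Then
$\sum_u\sigma(u)\le4s/m$. The vertices $u\in Y_2$ with $d_{Y_1}(u)\ge s/(8d)$
send at least $s/8$ edges to $Y_1$, so one of them has
$\sigma(u)\le32d_{Y_1}(u)/m$. Let $P=N(u)\cap Y_1$ for this $u$. Every
deficient pair in $P$ has a weight, and these weights sum to at most $32n/m$.

In both cases $n\ge dm/(8000t)$. By \eqref{eq:m}, for large $C_2$,
\begin{equation}\label{eq:nm}
 nm\ge10^{10}t^{5/2},\qquad\text{and hence}\qquad n\ge8t>m.
\end{equation}

\emph{Step 2: bounding in-degrees.} Put $h=2t\sqrt{n/m}\ge t$. Call a vertex
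$w\notin N[y]$ \emph{heavy} if $d_P(w)\ge h$. Lemma~\ref{lem:density}(i) gives
$\sum_{w\text{ heavy}}d_P(w)\le t^2n^2/h$. Call an ordered nondeficient pair
$(z,z')$ in $P$ \emph{crowded} if more than half of $F(z,z')$ is heavy. A
vertex $w$ lies in at most $d_P(w)$ of the sets $F(z,z')$ with $z,z'\in P$. So
the number of crowded pairs is at most
\[
 \frac{2t^2n^2}{hm}=\frac{hn}2.
\]
Let $P'$ consist of the vertices of $P$ that are the second coordinate of at
most $h$ crowded pairs. Then $|P'|\ge n/2$.

For an ordered nondeficient pair $(z,z')$ in $P'$, let $F'(z,z')=F(z,z')$ if
the pair is crowded. Otherwise obtain $F'(z,z')$ by deleting the heavy vertices
from $F(z,z')$. In either case $|F'(z,z')|\ge m/2$. For each $w\notin N[y]$,
let $H_w$ be the digraph on $P'$ with an arc $z\to z'$ whenever
$w\in F'(z,z')$. Its out-degrees are at most one. Its in-degrees are at most
$h$: if $w$ is heavy, all its arcs are crowded pairs, and otherwise
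$d_P(w)<h$. At most $d^2m\le t^6$ of these digraphs have an arc.

\emph{Step 3: random sampling.} Form $T'\subseteq P'$ by keeping each vertex
independently with probability $\rho=8t/n$. The mean of $|T'|$ lies between
$4t$ and $8t$. By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:size}
 2t\le|T'|\le16t.
\end{equation}
By \eqref{eq:m} and \eqref{eq:nm}, $\rho h=16t^2/\sqrt{nm}\le m/3600$. Thus, by
\eqref{eq:chernoff}, with probability at least $1-t^92^{-m/600}=1-o(1)$,
\begin{equation}\label{eq:indeg}
 \text{every vertex of every $H_w$ has at most $m/600$ in-neighbors in $T'$.}
\end{equation}

We next bound the number of arcs of $H_w[T']$. The underlying graph of $H_w$
is $2$-degenerate, so we may fix a proper $3$-coloring of it in advance. Let
$I$ be a color class, and condition on $T'\setminus I$. This determines the
number $a_z$ of in-neighbors in $T'$ of each $z\in I$. Since out-degrees are at
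most one, $\sum_{z\in I}a_z\le|T'\setminus I|$. The number of arcs of $H_w[T']$
with head in $I$ is $Z=\sum_{z\in I\cap T'}a_z$. If $|T'\setminus I|\le16t$ and
all $a_z\le m/600$, then $Z$ has conditional mean at most $128t^2/n$, and
\eqref{eq:chernoff} gives
\[
 \Pr\bigl(Z\ge m/6\bigm|T'\setminus I\bigr)
 \le\Bigl(\frac{768\,\mathrm e\,t^2}{nm}\Bigr)^{100}\le t^{-50}.
\]
So the probability that \eqref{eq:size} and \eqref{eq:indeg} hold while
$Z\ge m/6$ for some $w$ and $I$ is at most $3t^{-44}$. Therefore, with
probability $1-o(1)$,
\begin{equation}\label{eq:load}
 \text{every $H_w[T']$ has fewer than $m/2$ arcs.}
\end{equation}

\emph{Step 4: the subdivision.} In the sparse case, the expected number of
deficient pairs in $T'$ is at most $\rho^2n^2/(250t)<t/2$. By Markov's
inequality, some $T'$ satisfies \eqref{eq:size} and \eqref{eq:load} and has at
most $t$ deficient pairs. It contains a $t$-set $T$ with no deficient pair.

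In the dense case, the expected weight of the deficient pairs in $T'$ is at
most $32\rho^2n/m=2048t^2/(nm)<1/2$. So some $T'$ satisfies \eqref{eq:size} and
\eqref{eq:load} and has weight at most one. Let $T$ be any $t$-subset of it.
By (H1), the deficient pairs in $T$ have distinct common neighbors in $Y_2$,
which is disjoint from $T$.

In either case, fix an order $(z,z')$ for each nondeficient pair in $T$. By
\eqref{eq:load} and (H2), the sets $F'(z,z')$ have distinct representatives.
These lie outside $N[y]$, so they differ from all vertices used so far. We have
found a $K_t^{(2)}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $G$ be admissible, and suppose that $d(x)\ge\max\{C_1,C_2\}\,t^{19/4}$.
Since $19/4>14/3$, Lemma~\ref{lem:large} gives a neighbor $y$ of $x$ with
$d(y)<C_1t^2$. This contradicts Lemma~\ref{lem:small}.
\end{proof}

\section{Excluding the full 1-subdivision}

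\begin{proof}[Proof of Theorem~\ref{thm:once}]
The graph is admissible, and the preceding proof used no other hypothesis.
\end{proof}

The next construction is a lower bound for both Theorem~\ref{thm:once} and
Theorem~\ref{thm:main}(b).

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $A$ and $B$ be copies of the group $\mathbb Z_k^2\times\mathbb Z_k^2$. We
call $p=(p_1,p_2)$ the \emph{row} and $q$ the \emph{column} of the element
$(p,q)$. Join $(p,q)\in A$ to $(p',q')\in B$ if
\[
 p=p',\qquad\text{or}\qquad q=q'\text{ and }p_1\ne p_1'.
\]
Equivalently, their difference lies in the symmetric set
$\Sigma=\{(0,q):q\in\mathbb Z_k^2\}\cup\{(p,0):p_1\ne0\}$. Add a set $X$ of
$2k$ vertices with neighborhood $A$. The resulting graph $G_2$ is connected and
bipartite. The degrees in $A$, $B$, and $X$ are $2k^2+k$, $2k^2-k$, and $k^4$.
By \eqref{eq:k}, $\delta(G_2)\ge t$.

We verify Lemma~\ref{lem:positive}(i) for an edge $uv$ with $v=(p,q)\in A$. As
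for $G_1$, we may assume that $S\subseteq B$. If $u\in B$, then
$v+\sigma\mapsto u+\sigma$, for $\sigma\in\Sigma$, matches $N(v)\cap B$ to
$N(u)$ along edges. So $|N(S)\cap N(u)|\ge|S|$, which suffices because
$d(u)<d(v)$.

Now let $u\in X$. Say $S$ has $i$ vertices in row $p$ and $j$ other vertices.
The former lie in distinct columns, and each has $k^2-k+1$ neighbors in its own
column. The latter lie in distinct rows, and each has $k^2$ neighbors in its
own row. Since $(k^2-k+1)(k^2+k)>k^4$,
\[
 |S|=i+j\le|N(S)|\Bigl(\frac1{k^2-k+1}+\frac1{k^2}\Bigr)
 <|N(S)|\,\frac{2k^2+k}{k^4}=|N(S)|\,\frac{d(v)}{d(u)}.
\]
As $N(S)\subseteq A=N(u)$, the criterion holds. Thus $G_2$ is positively
curved.

We record the common neighbors in $B$ of distinct vertices
$(p,q),(p',q')\in A$. If the two vertices share a row or a column, all their
common neighbors in $B$ lie in that row or column. Otherwise they have the two
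common neighbors $(p,q')$ and $(p',q)$ when $p_1\ne p'_1$, and none when
$p_1=p_1'$.

Suppose that $G_2$ contains a member of $\TKl3_t$. Discarding at most one
branch vertex for each vertex of $X$, we obtain a subdivision in $G_2-X$ with
at least $t-2k\ge25k$ branch vertices. By the symmetry of $G_2-X$, we may
assume that at least half of them lie in $A$. The paths between these have even
length, hence length two. So any two of them with the same $p_1$ share a row or
a column. It follows that, for each of the $k$ values of $p_1$, those with this
value lie in a single row or in a single column. Hence there is a set
$T\subseteq A$ of $h\ge25k/4$ branch vertices that meets at most $k$ rows or at
most $k$ columns.

We count the midpoints of the paths between vertices of $T$. A row containing
$r$ vertices of $T$ accounts for at most $\min\{k^2,r^2\}\le kr$ paths with
both ends in it. So at most $kh$ pairs in $T$ share a row, and likewise at most
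$kh$ share a column. The midpoint for any other pair lies in a row and a column
that both meet $T$, and $B$ has at most $kh$ such vertices. Therefore
$\binom h2\le3kh$, that is, $h\le6k+1<25k/4$. This is a contradiction.
\end{proof}

\section{Order bounds and open directions}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
Let $\Delta=\Delta(G)\ge3$. Every edge has curvature at least
$1/(\Delta(\Delta-1))$ \cite{LuWang}, so the diameter is at most
$2\Delta(\Delta-1)$ by the discrete Bonnet--Myers theorem \cite{LLY}. Bai,
Cheng, and Hua \cite[Corollary~3.6]{BCH} proved that a ball of radius $r\ge1$
in a connected nonnegatively curved graph of maximum degree $\Delta\ge3$ has at
most
\[
 1+\Delta\binom{r+2\Delta-5}{2\Delta-4}
\]
vertices. Hence $|V(G)|\le\exp(O(\Delta\log\Delta))$. Now apply
Theorem~\ref{thm:main} or Theorem~\ref{thm:once}.
\end{proof}

The possibility of a polynomial order bound for $\TK_t$-free graphs was left
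open in \cite[Section~7]{Lu}. The following example rules it out.

\begin{proposition}[Exponential order]\label{prop:order}
For every even $t\ge6$, there is a connected, positively curved,
$(t-1)$-regular, $\TK_t$-free graph on $2^{t/2}$ vertices.
\end{proposition}

\begin{proof}
Put $r=t/2-1$. Take the Cayley graph of $\mathbb Z_2^r\times\mathbb Z_2$ with
generators $(0,1)$, $(e_i,0)$, and $(e_i,1)$ for $1\le i\le r$. It is connected
and has degree $2r+1=t-1$. For an edge $uv$, the map $\beta(a)=a+u+v$ satisfies
Lemma~\ref{lem:positive}(ii), so the graph is positively curved.

Suppose that it contains a subdivision of $K_t$. Let $v$ be a branch vertex and
put $v'=v+(0,1)$, so that $N[v]=N[v']$. The $t-1$ edges at $v$ begin $t-1$
paths of the subdivision, which meet only at $v$. The path beginning with $vv'$
cannot continue, since its next vertex would be another neighbor of $v$. So
$v'$ is a branch vertex, and $vv'$ is the path joining $v$ to $v'$.

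For any other $u\in N(v)$, both $uv$ and $uv'$ belong to the subdivision. If
$u$ were not a branch vertex, then $vuv'$ would be a second path joining $v$ to
$v'$. Thus all neighbors of a branch vertex are branch vertices. By
connectedness every vertex is one, which is impossible since $2^{t/2}>t$.
\end{proof}

Table~\ref{tab:bounds} summarizes the bounds for connected positively curved
graphs.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & $K_t^{(2)}$-free, $\delta\ge t$, or $\TKl2_t$-free, $\delta\ge t-1$
 & $\TK_t$-free, $\delta\ge t-1$\\
\hline
Degree bound in \cite{Lu} & $\exp(O(t\log t))$ & $O(t^7)$\\
New degree bound & $O(t^{19/4})$ & $O(t^3)$\\
Degree of the examples & $\Omega(t^4)$ & $\Omega(t^3)$\\
\hline
Order bound in \cite{Lu} & $\exp(\exp(O(t\log t)))$ & $\exp(O(t^{14}\log t))$\\
New order bound & $\exp(O(t^{19/4}\log t))$ & $\exp(O(t^3\log t))$\\
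\hline
\end{tabular}
\caption{Previous and new bounds.}
\label{tab:bounds}
\end{table}

Theorem~\ref{thm:main}(a) applies in particular to $K_t$-minor-free graphs.
With Song's estimate $|V(G)|<2t\Delta(G)^6$ for connected positively curved
such graphs \cite{Song}, it removes the logarithmic factors from both bounds in
\cite[Theorem~1.1(c)]{Lu}. We make no claim of optimality for that class.

Two gaps remain. The first concerns the weaker exclusions. By
Lemmas~\ref{lem:jump} and~\ref{lem:large}, any exponent between $14/3$ and
$19/4$ would follow from a corresponding improvement of Lemma~\ref{lem:small}
alone. Going below $14/3$ by this method would also require a stronger
Lemma~\ref{lem:large}.

\begin{problem}
What is the optimal exponent in Theorem~\ref{thm:main}(b) and
Theorem~\ref{thm:once}?
\end{problem}

The second gap lies between Corollary~\ref{cor:order} and
Proposition~\ref{prop:order}.

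\begin{problem}
Does every connected positively curved $\TK_t$-free graph of minimum degree at
least $t-1$ have at most $2^{O(t)}$ vertices?
\end{problem}

\end{document}
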